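\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ui}{\underline{i}}
\newcommand{\uv}{\underline{v}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}

\title{Universality for products of two Bruhat cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A product of two Bruhat cells is a union of Bruhat cells. We prove that in general linear groups this union obeys no local rule: every subset of a symmetric group occurs as its intersection with a parabolic coset. More precisely, we determine, up to a monomial factor, all coset components of products of two standard basis elements in Hecke algebras of type $A$. This gives an analogue of Polo's theorem for structure constants. It also shows that deciding whether three permutations are the pairwise relative positions of three flags is NP-complete.
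\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the group of upper triangular matrices in $\GL_N$, and let $u,v\in S_N$. A basic problem about the Bruhat decomposition is to describe the permutations $w$ for which
\begin{equation}\label{eq:problem}
BwB\subset BuB\cdot BvB.
\end{equation}
Equivalently, one asks which triples of permutations are the pairwise relative positions of three flags, or when two Schubert cells attached to two given flags meet. In the Hecke algebra one has $T_uT_v=\sum_w f_{u,v}^wT_w$, where $f_{u,v}^w$ is a polynomial in $\alpha=q^{1/2}-q^{-1/2}$, and \eqref{eq:problem} says that $f_{u,v}^w\neq0$.

If the two cells are replaced by their closures, the answer is classical: one obtains the lower Bruhat interval of the Demazure product of $u$ and $v$. For the cells themselves the answer is less regular.

\begin{ex}
In $S_3$ we have $T_{s_1s_2}T_{s_2s_1}=1+\alpha T_{s_1}+\alpha T_{s_1s_2s_1}$. The smallest and the largest cell both occur, and three of the four cells between them do not.
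\end{ex}

Kawanaka \cite{Kaw} expressed the structure constants as sums over certain subexpressions. The corresponding decompositions of intersections of Schubert cells were given by Deodhar \cite{Deo} for opposite flags and by Curtis \cite{Cur} in general. They were studied further in type $A$ by Shapiro, Shapiro and Vainshtein \cite{SSV}. Abramenko, Parkinson and Van Maldeghem \cite{APVM} extended the formula to parabolic double cosets, and Graeber and Schwer \cite{GS} studied sets of endpoints of folded galleries under the name of shadows. For the cost of multiplying in the Hecke algebra, see \cite{NPP}. These formulas decide \eqref{eq:problem} by running through a set which may be exponentially large. To our knowledge it was not known whether there is an efficient criterion, which sets of cells can occur, or which polynomials can occur.

We address all three questions. The polynomial $f_{u,v}^w$ has nonnegative coefficients, and its parity is that of $\ell(u)+\ell(v)+\ell(w)$. Theorem~\ref{thm:main} says that, locally, there are no other restrictions. Any element of the Hecke algebra of $S_n$ with these two properties appears, up to a power of $\alpha$, as the part of some product $T_uT_v$ supported on a coset of $S_n$ in a larger symmetric group. One can even take $u$ to be a power of the long cycle.

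In particular, the solutions of \eqref{eq:problem} inside a coset can form any set at all (Corollary~\ref{cor:support}). Taking $n=1$, every polynomial in $\N[\alpha^2]$ is a structure constant up to a power of $\alpha$ (Corollary~\ref{cor:polo}). This parallels Polo's theorem on Kazhdan--Lusztig polynomials \cite{Polo}. On the geometric side, an intersection of two Schubert cells can have any number of connected components, with any differences between their dimensions (Theorem~\ref{thm:components}).

The construction is efficient, and we deduce in Theorem~\ref{thm:complexity} that deciding \eqref{eq:problem} is NP-complete and that computing the coefficients of $f_{u,v}^w$ is \#P-complete. So there is no polynomial time criterion unless $\mathrm{P}=\mathrm{NP}$. Unless $\mathrm{NP}=\mathrm{coNP}$, there is not even a list of efficiently checkable obstructions, however long, which accounts for every failure of \eqref{eq:problem}. The spherical Hecke algebra of $\GL_N$ behaves differently: there Horn's inequalities form such a list \cite{KT}.

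The proof has two parts. We first show that a coefficient in an arbitrary product of generators is, up to a power of $\alpha$, a structure constant for a larger group. (For such products, the nonvanishing of the identity coefficient was studied in \cite{GM}.) We then show that an auxiliary pair of entries can couple two distant generators, producing the element $1+T_aT_b$. These couplings suffice to impose logical constraints. Combining small weighted gadgets by taking traces is a familiar method in counting complexity, see for instance \cite{ValHolo}.

\section{Walks and reduced expressions}

\subsection{Recollections}

We write permutations in one-line notation, $x=[x_1,\ldots,x_n]$, so that $xs_i$ is obtained by exchanging the entries in positions $i$ and $i+1$. The identity is $e$. We regard $S_n$ as the subgroup of $S_N$ fixing $n+1,\ldots,N$. For an integer $a$ we write $x+a$ for the sequence $x_1+a,\ldots,x_n+a$.

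The Hecke algebra $H_n$ is the $\Z[\alpha]$-algebra with basis $\{T_x\}_{x\in S_n}$ and \emph{generators} $T_i=T_{s_i}$, in which $T_e=1$ and
\begin{equation}\label{eq:mult}
T_xT_i=\begin{cases}T_{xs_i}&\text{if }x_i<x_{i+1},\\ T_{xs_i}+\alpha T_x&\text{if }x_i>x_{i+1}.\end{cases}
\end{equation}
We write $[T_x]h$ for the coefficient of $T_x$ in $h$, so that $f_{u,v}^w=[T_w]T_uT_v$. The standard trace $\tau(h)=[T_e]h$ satisfies
\begin{equation}\label{eq:trace}
\tau(T_xT_y)=\begin{cases}1&\text{if }xy=e,\\0&\text{otherwise},\end{cases}
\end{equation}
see \cite[Proposition 8.1.1]{GP}, where the basis is normalized differently.

Over any field, $BxB\cdot Bs_iB$ equals $Bxs_iB$ in the first case of \eqref{eq:mult}, and $Bxs_iB\cup BxB$ in the second. There is no cancellation in \eqref{eq:mult}, so \eqref{eq:problem} holds if and only if $f_{u,v}^w\neq0$.

An \emph{expression} is a sequence $\ui=(i_1,\ldots,i_k)$ of indices of generators, called its \emph{letters}. We put $T_{\ui}=T_{i_1}\cdots T_{i_k}$. To \emph{shift} an expression by $a$ is to add $a$ to every letter.

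\begin{defn}
A \emph{walk} of type $\ui$ is a sequence of $k+1$ permutations in which the $j$-th step is one of the following.
\begin{itemize}
\item A \emph{crossing}, which exchanges the entries in positions $i_j$ and $i_j+1$.
\item A \emph{fold}, which changes nothing. It is allowed only if the entry in position $i_j$ is larger than the entry in position $i_j+1$.
\end{itemize}
The \emph{weight} of a walk with $c$ folds is $\alpha^c$.
\end{defn}

By \eqref{eq:mult}, the coefficient $[T_y]T_xT_{\ui}$ is the total weight of the walks of type $\ui$ from $x$ to $y$. In particular, if $\uv$ is a reduced expression for $v$, then $f_{u,v}^w$ is the total weight of the walks of type $\uv$ from $u$ to $w$. Each crossing changes the length by one, so the number $c$ of folds in such a walk satisfies
\begin{equation}\label{eq:parity}
c\equiv\ell(u)+\ell(v)+\ell(w)\pmod 2.
\end{equation}

\subsection{Strands}

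We will also use a second picture of walks, which is standard for colored vertex models \cite{BW}. Draw the wiring diagram of an expression, and number each strand by its initial position. At each letter two strands \emph{meet} and exchange positions, whatever the walk does. We say that a strand \emph{carries} the entry found in its current position. At a crossing both strands keep their entries, and at a fold they trade them.

If the expression is reduced, then of two strands about to meet, the one on the left has the smaller number. Hence:
\begin{equation}\label{eq:fold}
\text{a fold moves the smaller entry onto the strand with the smaller number.}
\end{equation}

Fix $M\geq1$, and let $D$ be the concatenation of the $M$ \emph{runs}
\[(M,M-1,\ldots,1),\quad(M+1,M,\ldots,2),\quad\ldots,\quad(2M-1,2M-2,\ldots,M).\]
This is a reduced expression for the element of $S_{2M}$ which exchanges the two halves. In the $t$-th run, strand $M+t$ meets the strands $M,M-1,\ldots,1$ in this order.

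\begin{lem}\label{lem:transfer}
Let $y\in S_M$. There is exactly one walk of type $D$ from $[y+M,1,\ldots,M]$ to a permutation of the form $[y'+M,1,\ldots,M]$. It has $M$ folds, and $y'=y$.
\end{lem}

\begin{proof}
The condition on the endpoint says that, for each $t\leq M$, strand $t$ finally carries $t$. We claim that the $t$-th run has exactly one fold, at the meeting with strand $t$. Assume this for the earlier runs. When the $t$-th run begins, strand $r\leq M$ carries $r$ if $r<t$, and $y_r+M$ if $r\geq t$. Strand $M+t$ carries $t$.

Strand $M+t$ meets nothing after this run, so the run contains a fold, and its first fold puts the entry $t$ on some strand $r\leq M$. No later run can move this entry. Indeed, for $t'>t$, strand $M+t'$ starts with the entry $t'$, and by \eqref{eq:fold} its entry can only increase. Thus $r=t$. After this fold strand $M+t$ carries $y_t+M$, and the remaining strands $t-1,\ldots,1$ carry smaller entries, so no further fold is allowed. This proves the claim.

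Conversely, these $M$ folds are allowed, and the resulting walk ends at $[y+M,1,\ldots,M]$.
\end{proof}

\subsection{Arbitrary expressions and structure constants}

\begin{notation}\label{not:v}
Let $\ui=(i_1,\ldots,i_k)$ be any expression in $S_M$, with $k\geq1$, and put $N=kM$. Divide the positions, and likewise the strands, into $k$ consecutive blocks of size $M$. For $1\leq j<k$, let $D_j$ be the shift of $D$ by $(j-1)M$, and let $E_j$ be the concatenation of $D_j,D_{j-1},\ldots,D_1$. Thus $E_j$ brings the block $j+1$ to the front. Put
\[\uv=(i_1,E_1,i_2,E_2,\ldots,E_{k-1},i_k).\]
Let $Z_j$ be the sequence $(j-1)M+1,\ldots,jM$. For $y\in S_M$ and $0\leq j<k$, put
\[y^{(j)}=[\,y+N-M,\ Z_j,Z_{j-1},\ldots,Z_1,\ Z_{j+1},\ldots,Z_{k-1}\,]\in S_N.\]
Finally let $u=e^{(0)}=[N-M+1,\ldots,N,1,\ldots,N-M]$. This is a power of the long cycle $[2,\ldots,N,1]$.
\end{notation}

At the letter $i_j$, two strands of block $j$ meet. During $E_j$, each strand of block $j+1$ meets each strand of the blocks $1,\ldots,j$ once. No two strands meet twice, so $\uv$ is a reduced expression for some $v\in S_N$. At the end, the blocks of strands stand in reverse order.

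\begin{prop}\label{prop:reduce}
Let $x\in S_M$. The walks of type $\uv$ from $u$ to $x^{(k-1)}$ are in bijection with the walks of type $\ui$ from $e$ to $x$. If the latter walk is at $y$ just after the letter $i_j$, then the former is at $y^{(j-1)}$. The bijection adds $N-M$ folds, so that
\[f_{u,v}^{x^{(k-1)}}=\alpha^{N-M}\,[T_x]T_{\ui}.\]
\end{prop}

\begin{proof}
Take a walk of type $\uv$ from $u$ to $x^{(k-1)}$, and fix $1\leq j<k$. We first show that just after $E_j$ the walk is at a permutation of the form $y^{(j)}$. Call an entry \emph{small} if it is at most $jM$, and a strand \emph{low} if its number is at most $jM$.

Initially the small entries lie on strands numbered at most $(j+1)M$. By \eqref{eq:fold} this remains true throughout. Again by \eqref{eq:fold}, the number of small entries on low strands never decreases, and it can increase only when a low strand meets a strand of block $j+1$. There is no such meeting after $E_j$. At the end the low strands occupy the last $jM$ positions, so they carry all the small entries. Therefore they already do so just after $E_j$.

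From then on no low strand takes part in a fold, and no two low strands meet. So the small entries already stand in their final order $Z_j,\ldots,Z_1$. Just after $E_j$ the low strands occupy the blocks of positions $2,\ldots,j+1$, and the later blocks have not been touched. Hence the walk is at some $y^{(j)}$.

Next consider a walk of type $E_j$ from $y^{(j-1)}$ to $(y')^{(j)}$. During $D_j,\ldots,D_2$ the entries of $Z_j$ move left past smaller entries, so there are no folds. Lemma~\ref{lem:transfer} applies to $D_1$, since only the relative order of the entries matters. Thus there is no such walk unless $y'=y$, in which case there is exactly one, with $M$ folds.

Finally, the letter $i_j$ acts on $y^{(j-1)}$ exactly as it acts on $y$. The proposition follows.
\end{proof}

\section{Circuits in the Hecke algebra}

Proposition~\ref{prop:reduce} allows us to work with arbitrary products of generators. In \S\ref{ss:links} we show that factors of the form $1+T_aT_b$ may be used as well. In \S\ref{ss:operations} we study what can be built from such products by taking partial traces. The last three subsections contain the main theorem and its applications.

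\subsection{Links}\label{ss:links}

\begin{defn}
A \emph{link} in $H_m$ is an element $1+T_aT_b$ with $b\geq a+2$. A \emph{circuit} in $H_m$ is a nonempty product of generators and links, together with its factorization.
\end{defn}

Links will come from a calculation in $H_4$. Let $K=\langle s_1,s_3\rangle$ and $d=s_2s_1s_3s_2=[3,4,1,2]$. The coset $Kd=dK$ consists of the permutations whose first two entries are $3$ and $4$ in some order. Put
\[G=(2,1,3,2,2,1,3,2).\]

\begin{lem}\label{lem:contact}
For $y\in K$, the part of $T_yT_G$ supported on $Kd$ is $\alpha^2T_{yd}(1+T_1T_3)$.
\end{lem}

\begin{proof}
Let $w_0=ds_1s_3=[4,3,2,1]$. Expanding the middle factor $T_2^2=1+\alpha T_2$, we find
\begin{align*}
T_G&=T_2(1+\alpha T_1)(1+\alpha T_3)T_2+\alpha T_{w_0}T_2\\
&=\alpha^2(T_d+T_{w_0})+1+\alpha\bigl(T_{s_2}+T_{s_2s_1s_2}+T_{s_2s_3s_2}+T_{[4,2,3,1]}\bigr).
\end{align*}
The part supported on $Kd$ is $\alpha^2(T_d+T_{w_0})=\alpha^2T_d(1+T_1T_3)$. Left multiplication by $T_y$ preserves the span of each coset $Kx$. Since $d$ is minimal in $Kd$, we have $T_yT_d=T_{yd}$.
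\end{proof}

\begin{lem}\label{lem:probe}
For each link $1+T_aT_b$ in $H_m$ there is an explicit expression $P_{a,b}$ in $S_{m+2}$, with $2m+8$ letters, such that for all $x,x'\in S_m$
\[[T_{[x'+2,\,1,\,2]}]\ T_{[1,\,2,\,x+2]}\,T_{P_{a,b}}=\alpha^4\,[T_{x'}]\,T_x(1+T_aT_b).\]
\end{lem}

\begin{proof}
Call the entries $1$ and $2$ the \emph{probe}. We move the probe from left to right in stages. A stage which begins with the probe in positions $j,j+1$ is defined as follows.
\begin{itemize}
\item If $j\in\{a,b\}$, it is the shift of $G$ by $j-1$, and the new positions of the probe are $j+2,j+3$.
\item Otherwise it is $(j+1,j)$, and the new positions are $j+1,j+2$.
\end{itemize}
We start at $j=1$ and stop on reaching $j=m+1$. Since $b\geq a+2$, both $j=a$ and $j=b$ occur. Let $P_{a,b}$ be the concatenation of the stages.

Consider a walk contributing to the left hand side. After each stage, the positions to the left of the new positions are never touched again, and those to the right have not been touched yet. Neither can hold an entry of the probe. So the probe does occupy the new positions.

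Between stages the permutation is thus described by $y\in S_m$ and $p\in S_2$, the relative orders of the other entries and of the probe. Record it as $T_y\ot T_p\in H_m\ot H_2$, and let $T$ be the generator of $H_2$. A stage of the second kind allows no folds, and changes neither $y$ nor $p$. A stage of the first kind depends only on the relative order of the four entries involved. By Lemma~\ref{lem:contact} it acts as right multiplication by $\alpha^2(1+T_j\ot T)$. Altogether we obtain
\[\alpha^4(T_x\ot1)(1+T_a\ot T)(1+T_b\ot T).\]
Requiring that the probe end in increasing order amounts to applying $\id\ot\tau$. As $\tau(T)=0$ and $\tau(T^2)=1$, the result is $\alpha^4T_x(1+T_aT_b)$.
\end{proof}

Let $C$ be a circuit in $H_m$ with $L$ links, and put $M=m+2L$. For $y\in S_m$ and $0\leq l\leq L$, put
\[y_{(l)}=[\,1,\ldots,2L-2l,\ \ y+2L,\ \ 2L-2l+1,\ldots,2L\,]\in S_M.\]
Note that $e_{(0)}$ is the identity. We define an expression $\ui(C)$ in $S_M$ by replacing each factor of $C$ with a \emph{segment}. A generator $T_a$ preceded by $l$ links becomes the letter $a+2L-2l$. The $l$-th link $1+T_aT_b$ becomes the shift of $P_{a,b}$ by $2L-2l$.

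\begin{prop}\label{prop:compile}
Let $x\in S_m$. At the end of each segment, a walk of type $\ui(C)$ from the identity to $x_{(L)}$ is at some $y_{(l)}$, where $l$ is the number of links used so far. On these permutations, the segment of a generator acts as right multiplication of $T_y$ by that generator, and the segment of a link as right multiplication by $\alpha^4$ times that link. In particular,
\[[T_{x_{(L)}}]T_{\ui(C)}=\alpha^{4L}\,[T_x]C.\]
\end{prop}

\begin{proof}
We argue by induction along the segments. The case of a generator is clear. The segment of the $l$-th link starts at some $y_{(l-1)}$. It acts on $m+2$ consecutive positions, which hold $2L-2l+1$ and $2L-2l+2$ followed by $y+2L$. The last two of these positions are never touched again. So at the end of the segment they hold their final entries, which are $2L-2l+1$ and $2L-2l+2$ in this order. Now apply Lemma~\ref{lem:probe}.
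\end{proof}

\subsection{Operations on computable elements}\label{ss:operations}

A \emph{block algebra} is a tensor product $A=H_{k_1}\ot\cdots\ot H_{k_r}$, viewed as a parabolic subalgebra of $H_{k_1+\cdots+k_r}$. Its trace $\tau$ is the product of the traces of its factors. If $g$ and $g'$ are generators from different tensor factors, then $1+gg'$ is a link, in whatever order the factors are listed. A \emph{circuit in $A$} is a product of generators of $A$ and links of this kind.

\begin{defn}
An element $h\in A$ is \emph{computable} if $h=(\id\ot\tau)(C)$ for some circuit $C$ in $A\ot A'$, where $A'$ is an auxiliary block algebra. The \emph{size} of $C$ is its number of factors plus the integer $m$ for which $A\ot A'$ is viewed inside $H_m$.
\end{defn}

\begin{prop}\label{prop:realize}
Let $h\in H_n$ be computable. Then there are $N\geq n$, $c\geq0$ and $u,v,z\in S_N$, with $u$ a power of the long cycle and $z_1<\cdots<z_n$, such that
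\[\sum_{w\in S_n}f_{u,v}^{zw}\,T_w=\alpha^ch.\]
These data can be found in time polynomial in the size of a circuit for $h$.
\end{prop}

\begin{proof}
Let $C$ be a circuit in $H_n\ot A'\subset H_m$ for $h$. Then $[T_w]C=[T_w]h$ for $w\in S_n$. Apply Notation~\ref{not:v} to $\ui=\ui(C)$, and put $z=(e_{(L)})^{(k-1)}$. The first $n$ entries of $z$ are consecutive and increasing, and $(w_{(L)})^{(k-1)}=zw$. Propositions~\ref{prop:reduce} and~\ref{prop:compile} give the formula, with $c=N-M+4L$. All constructions are explicit, and $M$, $k$ and $N=kM$ are polynomially bounded.
\end{proof}

Computability is preserved by adding tensor factors, by reordering them, and by applying $\tau$ to one of them. A product of computable elements is computable, since we may use separate auxiliary algebras for the two circuits.

A \emph{port} is a tensor factor $H_2$. We name it after its generator $\xi$, which satisfies $\xi^2=1+\alpha\xi$, and we write $\tau_\xi$ for the trace on this factor. Thus
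\begin{equation}\label{eq:porttrace}
\tau_\xi(1)=1,\qquad\tau_\xi(\xi)=0,\qquad\tau_\xi(\xi^2)=1,\qquad\tau_\xi(\xi^3)=\alpha.
\end{equation}
In the lemmas below, the coefficients $h_0,h_1,h_{00},\ldots$ lie in a block algebra $A$ which does not contain the ports on display.

\begin{lem}[Substitution]\label{lem:subst}
If $h_0+h_1\xi$ is computable, then so is $h_0+\alpha h_1$, and so is $h_0+h_1g$ for every generator $g$ of $A$.
\end{lem}

\begin{proof}
Multiply on the right by $\xi^2$, respectively by the link $1+\xi g$, and apply $\tau_\xi$.
\end{proof}

We refer to the first of these two operations as \emph{erasing} the port.

\begin{lem}[Exclusion]\label{lem:excl}
If $h_{00}+h_{10}\xi+h_{01}\eta+h_{11}\xi\eta$ is computable, then so is $h_{00}+h_{10}\xi+h_{01}\eta$.
\end{lem}

\begin{proof}
Add a factor $H_3$, with generators $T_1$ and $T_2$. Substituting $T_1$ for $\xi$ and then $T_2$ for $\eta$ gives the computable element
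\[h_{00}+h_{10}T_1+h_{01}T_2+h_{11}T_1T_2.\]
Add two new ports, again called $\xi$ and $\eta$, and multiply by the links
\[(1+T_1\xi)(1+T_2\eta)=1+T_1\xi+T_2\eta+T_1T_2\,\xi\eta.\]
Now take the trace on $H_3$, using \eqref{eq:trace}. The elements $e,s_1,s_2$ are their own inverses, whereas the inverse of $s_1s_2$ does not appear in either sum. So exactly the first three terms survive.
\end{proof}

\begin{lem}\label{lem:choice}
For $r\geq1$, the element $\xi_1+\cdots+\xi_r\in H_2^{\ot r}$ is computable.
\end{lem}

\begin{proof}
With an auxiliary port $\eta$ we obtain the computable element
\[\tau_\eta\Bigl(\eta\prod_{j=1}^r(1+\eta\xi_j)\Bigr)=\sum_{J\subset\{1,\ldots,r\}}\tau_\eta(\eta^{|J|+1})\prod_{j\in J}\xi_j.\]
By \eqref{eq:porttrace} the coefficient is $0$ for $J=\emptyset$, and $1$ for $|J|=1$. Applying Lemma~\ref{lem:excl} to every pair of ports removes the other terms.
\end{proof}

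\begin{lem}[Copying]\label{lem:copy}
If $h_0+h_1\xi$ is computable, then so is $h_0+\alpha h_1\xi\eta$, where $\eta$ is a new port.
\end{lem}

\begin{proof}
First we observe that one can \emph{negate} a port, that is, exchange the coefficients of $1$ and $\xi$. Indeed $\xi+\xi'$ is computable by Lemma~\ref{lem:choice}, and
\[\tau_\xi\bigl((h_0+h_1\xi)(\xi+\xi')\bigr)=h_1+h_0\xi'.\]
Now consider the computable element
\[(h_0+h_1\xi)\,\eta^2=h_0+h_1\xi+\alpha h_0\eta+\alpha h_1\xi\eta.\]
Negating $\eta$, applying Lemma~\ref{lem:excl}, and negating $\eta$ again removes the term $h_1\xi$. Doing the same with $\xi$ removes the term $\alpha h_0\eta$.
\end{proof}

\subsection{Coset components of products}

\begin{thm}\label{thm:main}
Let $h\in H_n$ be nonzero. The following are equivalent.
\begin{enumerate}
\item\label{it:pos} We have $h=\sum_{j=1}^r\alpha^{e_j}T_{w_j}$, with repetitions allowed, where the integers $e_j+\ell(w_j)$ all have the same parity.
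\item\label{it:real} There are $N\geq n$, $c\geq0$ and $u,v,z\in S_N$, with $z$ minimal in $zS_n$, such that
\[\sum_{w\in S_n}f_{u,v}^{zw}\,T_w=\alpha^ch.\]
\item\label{it:cycle} Condition \eqref{it:real} holds with $u$ a power of the long cycle.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly \eqref{it:cycle} implies \eqref{it:real}. The description of structure constants by walks, together with \eqref{eq:parity}, shows that \eqref{it:real} implies \eqref{it:pos}.

Assume \eqref{it:pos}. By the parity condition, there are integers $c_0\geq0$ and $d_j\geq0$ such that
\[1+\ell(w_j)+2d_j=c_0+e_j\qquad\text{for all }j.\]
Start from $\xi_1+\cdots+\xi_r$, and treat each $j$ in turn as follows. Copy the port $\xi_j$ a total of $\ell(w_j)+d_j$ times. Erase $d_j$ of the copies, and erase $\xi_j$. For the remaining $\ell(w_j)$ copies substitute, in order, the generators of $H_n$ in a reduced expression for $w_j$.

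These operations leave the other $r-1$ terms unchanged, because those terms involve none of the ports concerned. Each copying and each erasure multiplies the $j$-th term by $\alpha$, so this term becomes $\alpha^{1+\ell(w_j)+2d_j}T_{w_j}$. Hence $\alpha^{c_0}h$ is computable, and Proposition~\ref{prop:realize} gives \eqref{it:cycle}.
\end{proof}

\begin{cor}\label{cor:support}
For every subset $\Sigma\subset S_n$ there are $N\geq n$ and $u,v,z\in S_N$ such that, over every field,
\[\Sigma=\{w\in S_n\mid BzwB\subset BuB\cdot BvB\}.\]
\end{cor}

\begin{proof}
If $\Sigma$ is nonempty, apply Theorem~\ref{thm:main} to $\sum_{w\in\Sigma}\alpha^{\ell(w)}T_w$. Otherwise take $u=v=e$ and $z=s_n$ in $S_{n+1}$.
\end{proof}

\begin{cor}\label{cor:polo}
For every nonzero $p\in\N[\alpha^2]$ there is $c\geq0$ such that $\alpha^cp$ is a structure constant $f_{u,v}^w$ of some symmetric group. Conversely, every nonzero structure constant has this form.
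\end{cor}

\begin{proof}
This is the case $n=1$ of Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
The factor $\alpha^c$ cannot be dropped. For example, the constant term of $f_{u,v}^w$ is $0$ or $1$, since $H_N$ specializes to the group ring at $\alpha=0$. We do not determine the smallest possible $c$ or $N$.
\end{rem}

\subsection{Structure constants and complexity}

In this subsection the input consists of $u,v,w\in S_N$ in one-line notation, and $N$ is part of the input.

\begin{thm}\label{thm:complexity}
Deciding whether $BwB\subset BuB\cdot BvB$ is NP-complete. Computing the coefficient of a given power of $\alpha$ in $f_{u,v}^w$ is \#P-complete under parsimonious reductions. Both statements remain true if $u$ is required to be a power of the long cycle.
\end{thm}

\begin{proof}
A reduced expression for $v$ has at most $\binom N2$ letters and can be found by sorting. The coefficient of $\alpha^c$ counts the walks of this type from $u$ to $w$ with $c$ folds, and walks can be checked in polynomial time. So the two problems lie in NP and in \#P.

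For hardness we use that satisfiability of formulas in conjunctive normal form, with at most three literals in each clause, is NP-complete, and that counting their satisfying assignments is \#P-complete under parsimonious reductions \cite{Cook,Val}. Let $\Phi$ be such a formula, with $t\geq1$ nonempty clauses, in which every variable occurs. Let $\#\Phi$ be its number of satisfying assignments.

For each clause $\kappa$, and each assignment $\sigma$ of the variables of $\kappa$ which satisfies $\kappa$, take a port $\xi_{\kappa,\sigma}$. There are at most eight ports for each clause. By Lemma~\ref{lem:choice}, the element
\[\prod_\kappa\sum_\sigma\xi_{\kappa,\sigma}\]
is computable by a circuit of size $O(t)$. Apply Lemma~\ref{lem:excl} to each pair of ports whose assignments disagree on some variable. The surviving monomials are in bijection with the satisfying assignments of $\Phi$, and each has degree $t$. Erasing all the ports gives $\#\Phi\cdot\alpha^t\in H_1$.

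Each exclusion or erasure increases the size of the circuit by a bounded amount, so the final circuit has size $O(t^2)$. Proposition~\ref{prop:realize} now produces, in polynomial time, an integer $c$ and permutations $u,v,w$, with $u$ a power of the long cycle, such that
\[f_{u,v}^w=\#\Phi\cdot\alpha^c.\qedhere\]
\end{proof}

\begin{rem}
The structure constants of a standard parabolic subgroup agree with those of the ambient Coxeter group. Hence the hardness statements, and the existence statements of Theorem~\ref{thm:main} and its corollaries, also hold for the families of Weyl groups of types $B$ and $D$.
\end{rem}

\subsection{Intersections of Schubert cells}

We now work over an algebraically closed field, and consider the intersection of two Schubert cells
\[X_{u,v}^w=(BuB\cap wBv^{-1}B)/B\]
with its reduced structure. We recall its decomposition from \cite{Cur}, see also \cite{SSV,Hai}. Fix a reduced expression $\uv$ for $v$. Each $F\in X_{u,v}^w$ is joined to $wB$ by a unique gallery $F=F_0,F_1,\ldots,F_{\ell(v)}=wB$ of type $\uv$, and each map $F\mapsto F_i$ is a morphism. The permutations indexing the $B$-orbits of the $F_i$ form a walk of type $\uv$ from $u$ to $w$. The points which give a fixed walk with $c$ folds form a locally closed subvariety isomorphic to
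\begin{equation}\label{eq:piece}
\mathbb{G}_m^{\,c}\times\mathbb{A}^{(\ell(u)+\ell(v)-\ell(w)-c)/2}.
\end{equation}

\begin{thm}\label{thm:components}
Let $d_1,\ldots,d_r$ be nonnegative integers, with $r\geq1$. There are an integer $d$ and permutations $u,v,w$ such that $X_{u,v}^w$ has exactly $r$ connected components, of dimensions $d+d_1,\ldots,d+d_r$. Each component is the product of a torus and an affine space.
\end{thm}

\begin{proof}
Let $n=r+1$. By the proof of Theorem~\ref{thm:main}, the elements
\[h=\alpha^{c}\sum_{j=1}^r\alpha^{2d_j}T_j,\qquad h'=\alpha^{c'}\sum_{j=1}^rT_j\]
of $H_n$ are computable for suitable $c,c'$. Choose circuits $C$ and $C'$ for them inside $H_n\ot A\ot A'\subset H_m$, where $C$ does not involve $A'$ and $C'$ does not involve $A$. Apply the construction of Proposition~\ref{prop:realize} to $CC'$, and let $w=z$.

Suppose that $C$ has $l$ links and accounts for the first $p$ letters of $\ui(CC')$. By Propositions~\ref{prop:reduce} and~\ref{prop:compile}, just after the letter $i_p$ a walk of type $\uv$ from $u$ to $w$ is at
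\[\widehat y:=(y_{(l)})^{(p-1)}\]
for some $y\in S_m$. Moreover, the walks with a given $y$ have total weight
\[\alpha^{N-M+4L}\cdot[T_y]C\cdot\tau(T_yC').\]
If $[T_y]C\neq0$, then $T_y$ lies in $H_n\ot A\ot1$. If also $\tau(T_yC')\neq0$, then $y$ lies in $S_n$. In that case the product of these two factors is $[T_y]h\cdot\tau(T_yh')$. This equals $\alpha^{c+c'+2d_j}$ for $y=s_j$, and vanishes for all other $y$.

So there are exactly $r$ walks. The $j$-th one passes through $\widehat{s_j}$, and its number of folds is $2d_j$ plus a constant. By \eqref{eq:piece}, the corresponding piece $X_j$ of $X_{u,v}^w$ has dimension $d+d_j$, with $d$ independent of $j$.

It remains to see that each $X_j$ is closed. The permutations $\widehat{s_1},\ldots,\widehat{s_r}$ are distinct and all have length $\ell(\widehat e\,)+1$, so they are incomparable in the Bruhat order. Let $F_i$ be the flag of the gallery reached just after the letter $i_p$. Then $X_j$ is the inverse image of the closed set $\overline{B\widehat{s_j}B}/B$ under the morphism $F\mapsto F_i$. Thus the $X_j$ are disjoint, closed and irreducible, and they are the connected components.
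\end{proof}

\end{document}
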